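\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}

\begin{document}

\begin{center}
\Large \bf Semi-continuity of Automorphism Groups of Strongly
Pseudoconvex Domains: a Proof by Scaling and Averaging
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} A short proof is given of the semicontinuity theorem of
Greene, Kim, Krantz and Seo, in both its subgroup form and its
conjugation form. It uses no invariant metric, no doubling, no form of
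Ebin's theorem and no uniform extension theorem. It also shows that
$C^2$ closeness of the domains suffices for conjugation.
\end{quote}

\section{Introduction}

Every square is a limit of oblong rectangles, but no oblong rectangle is a
limit of squares: symmetry may appear in a limit, but it should not
disappear there. Greene and Krantz \cite{GK82} showed that the holomorphic
automorphisms of smoothly bounded strongly pseudoconvex domains obey this
rule. Greene, Kim, Krantz and Seo \cite{GKKS} asked how little smoothness is
needed. For a bounded strongly pseudoconvex domain $\Omega_0\subset\CC^n$
that is not biholomorphic to the ball, their answer has two parts.

\begin{itemize}
\item[(A)] If $\partial\Omega_0$ is $C^2$, then $\Aut(\Omega)$ is isomorphic
to a subgroup of $\Aut(\Omega_0)$ for all $\Omega$ in some $C^2$
neighborhood of $\Omega_0$.
\item[(B)] If $\partial\Omega_0$ is $C^{4,\alpha}$, then each $\Omega$ in
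some $C^{4,\alpha}$ neighborhood of $\Omega_0$ admits a $C^3$ diffeomorphism
$f\colon\Omega\to\Omega_0$ with
$f\circ\Aut(\Omega)\circ f^{-1}\subset\Aut(\Omega_0)$.
\end{itemize}

Part (A) goes back to \cite{GK85}, and part (B) is Theorem 5.2 of the arXiv
version of \cite{GKKS}. Our purpose is to prove both by simpler means. Part
(A) is Theorem \ref{subgroup} below. Part (B) comes out in a stronger form.
Under the hypotheses of (A) alone there is a conjugating diffeomorphism of
the open domains, of class $C^\infty$ (Theorem \ref{open}); conjugation in the
$C^2$ case was left open in \cite{GKKS}. If the two boundaries are
$C^{k+1,\alpha}$, $k\ge2$, though still only $C^2$ close, there is a
conjugating $C^k$ diffeomorphism of the closures (Theorem \ref{closed}).

The earlier proofs have up to three stages. The first is to keep the orbit of
an interior point away from the boundary as the domain varies. This was done
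with Bergman curvature in \cite{GK82,GKKS} and with invariant volume forms in
\cite{GK85}. Greene and Kim \cite{GKim} observed that Pinchuk's scaling
method \cite{Pin} does it directly, and theirs is the simplest proof of (A)
known to us. We keep their idea for this stage and give the details in
Section 3. (See \cite{GG} for scaling and boundary distance estimates in
$C^2$ families, \cite{Ma,FP} for semicontinuity in other topologies, and
\cite{Joo} for abstract CR manifolds.)

The second stage turns closeness of groups into a homomorphism. In
\cite{GKKS,GKim} one builds invariant subdomains, gives them invariant
metrics that are products near the boundary, and doubles them. One then
applies Ebin's theorem on isometry groups \cite{Ebin}, followed by a theorem
on neighboring subgroups of a Lie group. Section 2 replaces all of this by
two explicit averages, with full proofs. The first corrects an almost
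homomorphism; that idea is due to Grove, Karcher and Ruh \cite{GKR}, and
appears also in \cite{HK,Kaz}. The second is a two-point form of
H.~Cartan's linearizing average. It does the work that the Riemannian center
of mass does for Grove and Karcher \cite{GrKa}.

The third stage, needed for (B), is the longest part of \cite{GKKS}. There
the automorphisms of the varying domains are shown to converge in
$C^{k,\beta}$ up to the boundary, by a study of Lempert's extremal discs with
parameters. The main point of the present paper is that this can be avoided.
One more use of the scaling lemma shows that automorphisms carry outward
directions to outward directions in a collar of fixed width (Section 4). A
flow then identifies each domain, equivariantly, with a relatively compact
part of itself, where Section 2 has already provided the conjugation
(Section 5). Boundary regularity thus becomes a question about one domain at
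a time. The stability theorems of \cite{GKKS} for curvature and for
extension, which have their own interest, are neither used nor reproved.

Apart from textbook analysis, we use two classical facts. The first is
Cartan's theorem that the automorphism group of a bounded domain is a Lie
group acting properly on it \cite{Nar}. The second is that a compact Lie
group is isomorphic to a closed subgroup of some unitary group $U(N)$. The
boundary extension theorem for a single automorphism enters only in the
statement about closures, Theorem \ref{closed}.

\section{Normal Limits of Compact Groups and Equivariant Maps}

In this section $\Omega_0,\Omega_1,\Omega_2,\ldots$ are bounded domains in
$\CC^n$ such that each compact subset of $\Omega_0$ lies in $\Omega_j$ for
large $j$. Throughout the paper, to say that holomorphic maps $f_j$ converge
on a domain means that on each compact subset they are eventually defined and
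converge uniformly. We pass to subsequences without changing notation.
Integrals over a compact group refer to its Haar probability measure.

\begin{definition}
Let $G_j\subset\Aut(\Omega_j)$, $j\ge0$, be compact subgroups. The $G_j$
{\it converge normally} to $G_0$ if every sequence $g_j\in G_j$, indexed by
any infinite set of $j$'s, has a subsequence converging on $\Omega_0$ to an
element of $G_0$.
\end{definition}

The {\it defect} of a map $\sigma$ from a group to $U(N)$ is
$\sup_{g,h}\|\sigma(gh)-\sigma(g)\sigma(h)\|$, in the operator norm.

\begin{lemma}[cf.\ \cite{GKR,HK,Kaz}]\label{almost}
For each closed subgroup $H\subset U(N)$ there is $\epsilon_0>0$ with the
following property. If $G$ is any compact Lie group and $\sigma\colon G\to H$
is a Borel map of defect at most $\epsilon\le\epsilon_0$, then there is a
Borel homomorphism $\theta\colon G\to H$ with
$\sup\|\theta-\sigma\|\le4\epsilon$.
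\end{lemma}

\begin{proof}
Put
\[
c(g,h)=\sigma(gh)\sigma(h)^{-1}\in H,\qquad m(g)=\int_G c(g,h)\,dh .
\]
Both are within $\epsilon$ of $\sigma(g)$. Since $c(gk,h)=c(g,kh)c(k,h)$,
\[
m(gk)-m(g)m(k)=\int_G\big(c(g,kh)-m(g)\big)\big(c(k,h)-m(k)\big)\,dh ,
\]
which has norm at most $4\epsilon^2$. Let $\pi$ be a smooth retraction onto
$H$ of a neighborhood of $H$ in the space of matrices. Integrating the Taylor
expansion
\[
c=\pi(c)=\pi(m)+d\pi_m(c-m)+O(\epsilon^2)
\]
in $h$ gives $m=\pi(m)+O(\epsilon^2)$, with a constant depending only on $H$
and $\pi$. So $\pi\circ m\colon G\to H$ is a Borel map of defect
$O(\epsilon^2)$. If $\epsilon_0$ is small, its defect is at most $\epsilon/2$
and it is within $2\epsilon$ of $\sigma$. Repeat the construction and take
the uniform limit.
\end{proof}

\begin{proposition}\label{core}
Suppose that the $G_j$ converge normally to $G_0$, and let
$W\Subset\Omega_0$ be a nonempty $G_0$-invariant open set. For large $j$
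there are injective continuous homomorphisms $\theta_j\colon G_j\to G_0$ and
injective holomorphic maps $F_j\colon W\to\Omega_j$ such that $F_j\to\id$ and
\begin{equation}\label{equiv}
g\circ F_j=F_j\circ\theta_j(g)\qquad(g\in G_j).
\end{equation}
\end{proposition}

\begin{proof}
Regard $G_0$ also as a subgroup of some $U(N)$, and fix a dense sequence in
$G_0$ and a closed ball $B\subset\Omega_0$. By normal convergence there are
$\epsilon_j\to0$ such that each $g\in G_j$ differs by less than $\epsilon_j$
on $B$ from some term of the dense sequence. Let $\sigma_j(g)$ be the first
such term; then $\sigma_j$ is a Borel map. By compactness of $G_0$ and the
identity theorem, along any subsequence,
\[
g_j\in G_j,\quad g_j\to g\qquad\Longrightarrow\qquad\sigma_j(g_j)\to g .
\]
Any two sequences $g_j,h_j\in G_j$ have limits $g,h\in G_0$ along a
subsequence, and then $g_jh_j\to gh$. Hence the defect of $\sigma_j$ tends to
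$0$. Lemma \ref{almost} gives homomorphisms $\theta_j$ that satisfy the same
implication as the $\sigma_j$. Writing $\hat g=\theta_j(g)$, we conclude that
\begin{equation}\label{close}
\sup_{g\in G_j}\ \sup_K|g-\hat g|\to0
\qquad\text{for each compact }K\subset\Omega_0 .
\end{equation}

Now define a holomorphic map on $\Omega_0\times\Omega_j$ by
\begin{equation}\label{Phi}
\Phi_j(z,w)=\int_{G_j}\hat g'(z)^{-1}\big(g(w)-\hat g(z)\big)\,dg .
\end{equation}
The chain rule and the substitution $g\mapsto gh$ give
\begin{equation}\label{law}
\Phi_j\big(\hat h(z),h(w)\big)=\hat h'(z)\,\Phi_j(z,w)\qquad(h\in G_j).
\end{equation}
Let $z$ range over a compact neighborhood of $\ov W$ in $\Omega_0$. By
\eqref{close} and the Cauchy estimates, $\Phi_j(z,z)\to0$ and
$\partial_w\Phi_j(z,z)\to I$ uniformly, and there is $\eta>0$ such that
$\|I-\partial_w\Phi_j(z,w)\|\le\frac12$ for $|w-z|\le\eta$ and large $j$. For
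large $j$, then, $w\mapsto w-\Phi_j(z,w)$ is a contraction of the ball
$|w-z|\le\eta$ into itself. So $\Phi_j(z,\cdot)$ has exactly one zero
$F_j(z)$ in this ball, and $|F_j(z)-z|\le2|\Phi_j(z,z)|\to0$. The map $F_j$
is holomorphic by the implicit function theorem. It tends to the identity in
$C^1$ near $\ov W$, so it is injective on $W$ for large $j$.

For $z\in W$ and $h\in G_j$, the point $h(F_j(z))$ is a zero of
$\Phi_j(\hat h(z),\cdot)$ by \eqref{law}. Its distance from $\hat h(z)$ tends
to $0$, uniformly in $z$ and $h$, by \eqref{close}. Uniqueness of the zero
gives \eqref{equiv}. Finally, by \eqref{equiv} and the identity theorem
$\theta_j$ is injective, and by \eqref{equiv} and Vitali's theorem it is
continuous.
\end{proof}

\section{Scaling and Semi-continuity in the \boldmath$C^2$ Topology}

From now on $\Omega_0=\{\rho_0<0\}$ is a bounded strongly pseudoconvex domain
with $C^2$ boundary, not biholomorphic to the ball. We take the defining
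function $\rho_0\in C^2(\CC^n)$ to be a positive constant near infinity. A
basic $C^2$ neighborhood of $\Omega_0$ consists of the domains $\{\rho<0\}$
with $\|\rho-\rho_0\|_{C^2(\CC^n)}<\epsilon$. To prove that something holds in
a neighborhood, it suffices to consider an arbitrary sequence
\[
\Omega_j=\{\rho_j<0\},\qquad\|\rho_j-\rho_0\|_{C^2(\CC^n)}\to0,
\qquad G_j=\Aut(\Omega_j),
\]
and to prove it for large $j$. The constant sequence is allowed, so what is
proved for large $j$ holds also for $j=0$.

Replace each $\rho_j$ by $e^{\mu\rho_j}-1$, with one large constant $\mu$.
Then there is $a>0$ such that, for large $j$, the function $\rho_j$ is
strictly plurisubharmonic on $\{|\rho_j|\le2a\}$ and $|\nabla\rho_j|$ has a
positive lower bound there, independent of $j$. We note that
\begin{itemize}
\item[$(*)$] a holomorphic map $f$ from a domain into $\ov\Omega_0$ that
takes a value in $\partial\Omega_0$ is constant.
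\end{itemize}
Indeed, near a point sent to the boundary, $\rho_0\circ f$ is constant by the
maximum principle, and then $f'=0$ by strict plurisubharmonicity.

Write $w=(w_1,w')\in\CC\times\CC^{n-1}$, and set
\[
r(w)=-1+\re w_1+|w'|^2,\qquad S=\{r<0\}.
\]
The Cayley transform $w=(2\zeta_1,\zeta')/(1+\zeta_1)$ maps the unit ball
biholomorphically onto $S$, fixes $0$, and gives
\begin{equation}\label{cayley}
r(w)=\frac{|\zeta|^2-1}{|1+\zeta_1|^2}.
\end{equation}

\begin{lemma}[cf.\ \cite{Pin}]\label{scaling}
Let $p_j\in\Omega_j$, $p_j\to p\in\partial\Omega_0$, and
$\delta_j=-\rho_j(p_j)$. There are a neighborhood $U$ of $p$ and, for large
$j$, injective holomorphic maps $A_j\colon U\to\CC^n$ such that:
\begin{itemize}
\item[\rm(i)] $A_j(p_j)=0$, and the matrices $\delta_jA_j'(p_j)$ are bounded.
\item[\rm(ii)] On each compact subset of $\CC^n$ the functions
$r_j=\delta_j^{-1}\rho_j\circ A_j^{-1}$ are eventually defined and converge
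uniformly to $r$. Also $dr_j(0)=dr(0)$.
\item[\rm(iii)] Let $x$ be a point of a domain $V$. Let $f_j$ be holomorphic
maps into $\Omega_j$, eventually defined on each compact subset of $V$, with
$f_j(x)=p_j$. Then a subsequence of $A_j\circ f_j$ converges to a holomorphic
map $V\to S$.
\end{itemize}
\end{lemma}

\begin{proof}
The second derivatives of the $\rho_j$ are equicontinuous near $p$. So,
uniformly in $j$,
\begin{equation}\label{taylor}
\rho_j(p_j+h)=-\delta_j+\re P_j(h)+H_j(h)+o(|h|^2),
\end{equation}
where $P_j$ is a holomorphic polynomial of degree at most two with
$P_j(0)=0$, and $H_j$ is the complex Hessian. These converge to the
corresponding $P$ and $H$ for $\rho_0$ at $p$; here $P'(0)\ne0$ and $H$ is
positive definite. Choose a complex linear map $M\colon\CC^n\to\CC^{n-1}$
with $|Mh|^2=H(h)$ on $\ker P'(0)$. The map $h\mapsto(P(h),Mh)$ has
invertible derivative at $0$. Hence, for a small ball $U$ about $p$ and large
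$j$, the maps $p_j+h\mapsto(P_j(h),Mh)$ are injective on $U$, and their
inverses are defined and converge on a fixed ball about $0$. Put
\[
A_j(p_j+h)=\big(P_j(h)/\delta_j,\ Mh/\sqrt{\delta_j}\big).
\]
Then (i) is clear. If $A_j(p_j+h)=w$, then $h/\sqrt{\delta_j}$ tends,
uniformly for bounded $w$, to the vector $v\in\ker P'(0)$ with $Mv=w'$. As
$H(v)=|w'|^2$, (ii) follows from \eqref{taylor}.

If $U$ was taken small enough, \eqref{taylor} also gives $c>0$ with
\[
A_j(U\cap\Omega_j)\subset\{\re w_1+c|w'|^2<1\}.
\]
In (iii), $f_j\to p$ by Montel's theorem and $(*)$, so $A_j\circ f_j$ is
eventually defined on each compact subset of $V$. The first components have
real part less than $1$ and vanish at $x$, so they are locally uniformly
bounded. By the last display, so are the other components. A subsequential
limit $\phi$ satisfies $r\circ\phi\le0$ by (ii), and $r(\phi(x))=-1$. Thus
$r\circ\phi<0$ by the maximum principle.
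\end{proof}

\begin{proposition}[cf.\ \cite{GKim}]\label{normal}
The group $G_0$ and the groups $G_j$ for large $j$ are compact, and the $G_j$
converge normally to $G_0$.
\end{proposition}

\begin{proof}
Let $g_j\in G_j$. Along a subsequence $g_j\to g$ and $g_j^{-1}\to h$, with
$g,h\colon\Omega_0\to\ov\Omega_0$. Suppose that $g(x)\in\partial\Omega_0$ for
some $x$, and scale at $p_j=g_j(x)$. By Lemma \ref{scaling} and Montel's
theorem we may assume that
\[
A_j\circ g_j\to\phi\colon\Omega_0\to S,\qquad
g_j^{-1}\circ A_j^{-1}\to\psi\colon S\to\ov\Omega_0 .
\]
Since $\psi(0)=x$, we have $\psi(S)\subset\Omega_0$ by $(*)$. We can therefore
pass to the limit in both compositions, and $\phi$, $\psi$ are mutually
inverse. This makes $\Omega_0$ biholomorphic to the ball, a contradiction.
So $g$, and likewise $h$, maps into $\Omega_0$, and $g=h^{-1}\in G_0$.

Applied to the constant sequence, this shows that $G_0$ is compact. It also
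shows that, for fixed $x\in\Omega_0$ and large $j$, the orbit $G_jx$ lies in
a fixed compact neighborhood of $G_0x$ in $\Omega_0$, and hence in a compact
subset of $\Omega_j$. Since $G_j$ acts properly, it is compact.
\end{proof}

Propositions \ref{core} and \ref{normal} together prove (A):

\begin{theorem}\label{subgroup}
Let $\Omega_0\subset\CC^n$ be a bounded strongly pseudoconvex domain with
$C^2$ boundary, not biholomorphic to the ball. For every $\Omega$ in some
$C^2$ neighborhood of $\Omega_0$, the Lie group $\Aut(\Omega)$ is isomorphic
to a closed subgroup of $\Aut(\Omega_0)$.
\end{theorem}

\section{Stable Transversality Near the Boundary}

We begin with the usual barrier proof of Hopf's lemma, keeping the constant
independent of $j$.

\begin{lemma}\label{hopf}
There is $C\ge1$ such that $C^{-1}\le(\rho_j\circ g)/\rho_j\le C$ on
$\Omega_j$ for all large $j$ and all $g\in G_j$.
\end{lemma}

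\begin{proof}
The function $v=\max(\rho_j\circ g,-a)$ is negative and subharmonic on
$\Omega_j$. The sets $\{\rho_j\le-a\}$ lie in one compact subset of
$\Omega_0$, so Proposition \ref{normal} gives $v\le-c$ on them, with $c>0$
independent of $j$ and $g$. For a large fixed $\lambda$, the function
$1-e^{-\lambda\rho_j}$ is superharmonic on $\{-a<\rho_j<0\}$. With
$\epsilon=c/(e^{\lambda a}-1)$, the maximum principle gives
\[
\rho_j\circ g\le v\le\epsilon(1-e^{-\lambda\rho_j})\le\epsilon\lambda\rho_j
\]
on that set. This proves the lower bound on all of $\Omega_j$. The upper
bound is the lower bound for $g^{-1}$.
\end{proof}

Fix a real $C^\infty$ vector field $\nu$ on $\CC^n$ with $\nu\rho_0>0$ on
$\partial\Omega_0$.

\begin{proposition}\label{transverse}
There is $b>0$ such that $\nu(\rho_j\circ g)>0$ on $\{-b\le\rho_j<0\}$ for
all large $j$ and all $g\in G_j$.
\end{proposition}

\begin{proof}
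Otherwise, along a subsequence, there are $g_j\in G_j$ and $p_j\in\Omega_j$
with $p_j\to p\in\partial\Omega_0$ and $\nu(\rho_j\circ g_j)(p_j)\le0$. By
Lemma \ref{hopf} we may assume that $g_j(p_j)$ also converges to a point of
$\partial\Omega_0$. Let $A_j,\delta_j,r_j$ be the scaling data at $p_j$, and
$\tilde A_j,\tilde\delta_j,\tilde r_j$ those at $g_j(p_j)$. Lemma
\ref{scaling}(iii), with $V=S$, applies both to
$\gamma_j=\tilde A_j\circ g_j\circ A_j^{-1}$ and to $\gamma_j^{-1}$. So we
may assume that $\gamma_j\to\gamma\in\Aut(S)$, with $\gamma(0)=0$. Lemma
\ref{hopf} gives $(\tilde r_j\circ\gamma_j)/r_j\le C^2$, and hence
$(r\circ\gamma)/r\le C^2$.

The Cayley transform turns $\gamma$ into an automorphism of the ball fixing
$0$, that is, a unitary map $Q$. By \eqref{cayley},
\[
\frac{r\circ\gamma}{r}=\frac{|1+\zeta_1|^2}{|1+(Q\zeta)_1|^2}.
\]
This is bounded on the ball only if $Q$ fixes $(-1,0,\ldots,0)$, and then
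$(Q\zeta)_1=\zeta_1$. Thus $r\circ\gamma=r$.

By Lemma \ref{scaling}(ii) and $\gamma_j'(0)\to\gamma'(0)$, it follows that
$d(\tilde r_j\circ\gamma_j-r_j)(0)\to0$. Evaluating on the bounded vectors
$\delta_jA_j'(p_j)\nu(p_j)$, we get
\[
(\delta_j/\tilde\delta_j)\,\nu(\rho_j\circ g_j)(p_j)-\nu\rho_j(p_j)\to0 .
\]
But the first term is at most $0$, while $\nu\rho_j(p_j)\to\nu\rho_0(p)>0$.
\end{proof}

\section{The Conjugating Diffeomorphism}

\subsection{The Open Domains}

The following is the standard collar argument, carried out equivariantly.
``Outward'' always includes transversality.

\begin{lemma}\label{stretch}
Let $\Omega=\{\rho<0\}$ be a bounded $C^2$ domain with $G=\Aut(\Omega)$
compact. Let $D\Subset\Omega$ be an invariant open set with $C^\infty$
boundary, and $X$ an invariant $C^\infty$ vector field on $\Omega$. Suppose
that $X$ points outward along $\partial D$ and that $X\rho>0$ on
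$\Omega\setminus D$. Then there is a $C^\infty$ diffeomorphism
$E\colon D\to\Omega$ commuting with $G$.
\end{lemma}

\begin{proof}
Let $e$ be the $G$-average of a smooth exhaustion function of $\Omega$. The
field $X/(1+(Xe)^2)$ is complete, since $e$ has bounded derivative along it.
Its flow $\varphi_t$ commutes with $G$. A trajectory crosses $\partial D$
only outward, hence at most once. No half-trajectory stays in a compact
subset of $\Omega\setminus D$, because $\rho$ increases at a definite rate on
such a set. The backward trajectory of $z\in\Omega\setminus D$ stays in the
compact set $\{\rho\le\rho(z)\}$ until it enters $D$, so it does enter $D$.

Therefore $(x,t)\mapsto\varphi_t(x)$ is a diffeomorphism of
$\partial D\times\RR$ onto an open subset of $\Omega$. In these coordinates
$G$ acts on $x$ alone, $\Omega\setminus D=\{t\ge0\}$, and
$\{t\ge-1\}=\varphi_{-1}(\Omega\setminus D)$ is closed in $\Omega$. Take a
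diffeomorphism $\kappa\colon(-\infty,0)\to\RR$ with $\kappa(t)=t$ for
$t\le-1$. Let $E(x,t)=(x,\kappa(t))$, extended by the identity to the rest
of $D$.
\end{proof}

\begin{theorem}\label{open}
Let $\Omega_0$ be as in Theorem \ref{subgroup}. For every $\Omega$ in some
$C^2$ neighborhood of $\Omega_0$ there is a $C^\infty$ diffeomorphism
$f\colon\Omega\to\Omega_0$ with
$f\circ\Aut(\Omega)\circ f^{-1}\subset\Aut(\Omega_0)$.
\end{theorem}

\begin{proof}
Let $j$ be $0$ or large, and take $b$ and $C$ valid for all these $j$. Define
an invariant $C^\infty$ vector field on $\Omega_j$ by
\begin{equation}\label{X}
X_j(z)=\int_{G_j}g'(z)^{-1}\nu(g(z))\,dg .
\end{equation}
The integrand, applied to $\rho_j$, equals $\nu(\rho_j\circ g^{-1})$ at
$g(z)$. So $X_j\rho_j>0$ on $\{-b/C\le\rho_j<0\}$, by Lemma \ref{hopf} and
Proposition \ref{transverse}. Hence there is one compact set
$K\subset\Omega_0$ such that $X_j\rho_j>0$ on $\Omega_j\setminus K$ for all
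these $j$.

By the same two results, the invariant function
$u=\int_{G_0}\rho_0\circ g\,dg$ is comparable to $\rho_0$ and satisfies
$\nu u>0$ near $\partial\Omega_0$. For small $\epsilon>0$, therefore, the set
$D_0=\{u<-\epsilon\}$ is invariant, $K\subset D_0\Subset\Omega_0$, and $\nu$
points outward along $\partial D_0$. These properties persist if we replace
$\rho_0$ in the integral by a $C^\infty$ function sufficiently $C^1$ close to
it. So we may assume that $\partial D_0$ is $C^\infty$.

Apply Proposition \ref{core} with $W\supset\ov D_0$, and put $D_j=F_j(D_0)$.
This set is $G_j$-invariant by \eqref{equiv}. Since $F_j\to\id$, for large
$j$ it contains $K$, and $\nu$ points outward along its boundary. Elements of
$G_j$ preserve $D_j$, hence also its outward vectors, so $X_j$ points outward
along $\partial D_j$ too. Lemma \ref{stretch} now gives equivariant
diffeomorphisms $E_j\colon D_j\to\Omega_j$, for $j=0$ and for large $j$. The
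map
\begin{equation}\label{f}
f=E_0\circ F_j^{-1}\circ E_j^{-1}\colon\Omega_j\to\Omega_0
\end{equation}
satisfies $f\circ g\circ f^{-1}=\theta_j(g)$ for all $g\in G_j$.
\end{proof}

\subsection{Regularity up to the Boundary}

Theorem \ref{open} contains (B) as stated. Since the method of \cite{GKKS}
works on the closures, we treat those as well. We use the extension theorem
for a single map, which is also an input to \cite{GKKS}.

\begin{quote}
{\it Let $k\ge2$ be an integer and $0<\alpha\le1$. Each automorphism of a
bounded strongly pseudoconvex domain with $C^{k+1,\alpha}$ boundary extends
to a $C^k$ diffeomorphism of the closure.}
\end{quote}

\noindent
This follows from Lempert's theorem \cite{Lem}; see also \cite{PT}. For
$n=1$ it follows from the Kellogg--Warschawski theorem.

Fix one index $j$ as in the last proof, either $0$ or large, so that also
$\nu\rho_j>0$ on $\partial\Omega_j$. Drop it from the notation $\Omega$,
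$\rho$, $G$, $X$, $D$, and suppose that $\partial\Omega$ is $C^{k+1,\alpha}$.

\begin{lemma}[cf.\ \cite{Mon}]\label{baire}
The inclusion $G\to C^k(\ov\Omega,\CC^n)$ is continuous.
\end{lemma}

\begin{proof}
The target is separable. The preimage of a closed ball is closed, because
derivatives at interior points depend continuously on $g$. By Baire's
theorem, every nonempty open subset of $G$ therefore contains a nonempty open
set whose image has arbitrarily small diameter. A sequence of such sets, each
containing the closure of the next, yields a point of continuity. Composition
on the right with an element of $G$ is a bounded linear operator on the
target, so every point is a point of continuity.
\end{proof}

The field $X$ is in general only known to be $C^{k-1}$ on $\ov\Omega$. To
avoid losing a derivative, we first push $\ov\Omega$ into $\Omega$ by means
of the average \eqref{Phi}, and use the flow only in the interior.

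\begin{lemma}\label{push}
There is a $C^k$ diffeomorphism $\ov D\to\ov\Omega$ commuting with $G$.
\end{lemma}

\begin{proof}
For small real $s$, consider the following equation for $w$:
\begin{equation}\label{T}
\int_G g'(w)^{-1}\big(g(z)-g(w)\big)\,dg=sX(w).
\end{equation}
Extend the maps $g$ by a bounded linear extension operator
$C^2(\ov\Omega)\to C^2(\CC^n)$, and read $g'$ as the real differential, here
and in \eqref{X}. By Lemma \ref{baire}, both sides of \eqref{T} are then
defined and $C^1$ for $z,w$ in a neighborhood of $\ov\Omega$. At $w=z$ the
left side vanishes and has $w$-derivative $-I$. By the implicit function
theorem, for $z$ near $\ov\Omega$ and small $s$ there is a unique solution
$w=T_s(z)$ within a fixed small distance of $z$. It is $C^1$ in $(s,z)$, and
\[
T_0=\id,\qquad \partial_sT_s\big|_{s=0}=-X .
\]
Each $g$ is a diffeomorphism of $\ov\Omega$, so $X$, like $\nu$, points
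outward along $\partial\Omega$. Hence $T_s(\ov\Omega)\subset\Omega$ for small
$s>0$.

For $(z,w)\in\ov\Omega\times\Omega$ the extensions play no part in \eqref{T}.
Both sides are $C^k$ there, by Lemma \ref{baire} and because $g'$ is
evaluated only at interior points. Implicit differentiation shows that $T_s$
is $C^k$ on $\ov\Omega$. Replacing $(z,w)$ by $(h(z),h(w))$, with $h\in G$,
multiplies both sides by $h'(w)$. By uniqueness, and the equicontinuity of
$G$ on $\ov\Omega$, the map $T_s$ commutes with $G$ for small $s>0$.

As $s\to0$, $T_s\to\id$ in $C^1$ near $\ov\Omega$. So we can fix a small
$s>0$ for which $T_s$ is an embedding of $\ov\Omega$, the invariant set
$D'=T_s(\Omega)\Subset\Omega$ contains $\ov D$, and $X$ points outward along
the $C^k$ hypersurface $\partial D'$. In the coordinates of Lemma
\ref{stretch}, the trajectory from $x\in\partial D$ must leave the compact
set $\ov{D'}\setminus D$. It thus meets $\partial D'$ exactly once, at a time
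$\tau(x)>0$. The function $\tau$ is invariant, and it is $C^k$ by
transversality. Take a smooth nondecreasing $\chi$ with $\chi(t)=0$ for
$t\le-1$ and $\chi(0)=1$. Then
\[
(x,t)\mapsto\big(x,\,t+\chi(t)\tau(x)\big),
\]
extended by the identity, is an equivariant $C^k$ diffeomorphism
$\ov D\to\ov{D'}$. Compose it with $T_s^{-1}$.
\end{proof}

Using the maps of Lemma \ref{push} for $E_0$ and $E_j$ in \eqref{f}, we obtain
the final result. Its case $k=3$ gives (B) up to the boundary.

\begin{theorem}\label{closed}
Let $k\ge2$ be an integer and $0<\alpha\le1$. Let $\Omega_0\subset\CC^n$ be a
bounded strongly pseudoconvex domain with $C^{k+1,\alpha}$ boundary, not
biholomorphic to the ball. For every $\Omega$ with $C^{k+1,\alpha}$ boundary
in some $C^2$ neighborhood of $\Omega_0$, there is a $C^k$ diffeomorphism
$f\colon\ov\Omega\to\ov\Omega_0$ with
$f\circ\Aut(\Omega)\circ f^{-1}\subset\Aut(\Omega_0)$.
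\end{theorem}

\end{document}
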